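\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\eq}[1]{eq.~(\ref{#1})}
\newcommand{\eqs}[2]{eqs.~(\ref{#1})--(\ref{#2})}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\uv}[1]{\hat{\boldsymbol{#1}}}
\newcommand{\uas}{\mu\mathrm{as\,cty}^{-1}}
\newcommand{\um}{\mu\mathrm{m}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Me}{\mathrm{M}}
\newcommand{\Ea}{\mathrm{E}}

\begin{document}

\title{Can planetary ranging single out the 2PN perihelion precession of Mercury?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Planetary ephemerides omit $2.67$ microarcseconds per century $(\uas)$ of the second post-Newtonian (2PN) perihelion precession of Mercury, whatever the true anomaly at epoch. It has been suggested that the effect may soon be measurable. We calculate in closed form the difference between an orbit which feels the 2PN acceleration and one which does not, but whose initial conditions and solar parameters are readjusted. The calculation is of first order in the perturbations and exact in the eccentricity and the inclination. For any orbit, the secular difference is cancelled by suitable shifts of the Sun's quadrupole $J_2$ and angular momentum $S$. For Mercury they are $\delta J_2=-2.1\times10^{-11}$ and $\delta S/S=-0.26\%$, well inside the helioseismic errors. Apart from a constant bias, the Earth--Mercury ranges of the two models then differ by at most $62\,\um$ plus $24\,\um$ per year, and no planet is displaced by more than 1 cm in a century. This limits every method of data analysis. With independent Gaussian errors, 2.5 years of daily BepiColombo ranges accurate to 1 cm, combined with the ranging record of the INPOP20a ephemerides and with helioseismology, cannot give the 2PN acceleration an expected significance above $0.71\sigma$. Thirty years of such tracking of Mercury, with the same helioseismic input, would not reach $3\sigma$. Once $J_2$ and $S$ are adjusted to Mercury, the 2PN signature reappears in the other planets, at $-0.11\,\uas$ for the perihelion of the Earth and $-0.04\,\uas$ for that of Mars.
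\end{abstract}

\centerline{PACS: 04.80.-y; 04.80.Cc; 04.25.Nx; 95.10.Ce}

\section{Introduction}\label{s1}
The post-Newtonian (PN) expansion describes the motion of slow, weakly gravitating bodies in general relativity as a series in $c^{-2}$, where $c$ is the speed of light (see, e.g., \cite{PW}). Its first order (1PN) is built into the planetary ephemerides and is well tested by them. Its second order (2PN) has not been seen in the Solar System.

The 2PN advance of the pericentre of a binary has long been known \cite{DS}. Its expression depends on the orbital parameters in which it is written \cite{TW,Kop}. In terms of the osculating elements it consists of a direct part, due to the 2PN acceleration \cite{Io20}, and of indirect parts due to the 1PN one \cite{Io21}. Iorio \cite{Io23} found that, for Mercury, their sum lies between $-18$ and $-4$ microarcseconds per century $(\uas)$, according to the true anomaly at epoch $f_0$. He compared it with a formal error of $8\,\uas$ \cite{Io19} and with the accuracy expected of BepiColombo \cite{Iess}, and suggested that the effect may be coming within reach. He left open which part of it could be measured, and how. Since then, the harmonic-gauge 2PN $N$-body equations have been cast in forms suited to numerical integration \cite{HYN,Analytic}, and the PN planetary cross terms of \cite{Will} have been studied further \cite{Cross}. To our knowledge, it has not been determined how much of the solar 2PN signal survives a fit to the data.

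It is well known that a fit can absorb much of an unmodelled signal \cite{Hees}, and that the Sun's quadrupole $J_2$ is strongly correlated with its angular momentum $S$ and with the parameterized post-Newtonian (PPN) parameter $\beta$ \cite{Milani,INPOP}. Such correlations are usually quantified by simulating a given mission. They can also be removed by linear combinations of the rates of nodes and pericentres \cite{Ciu,Io05}.

Here, we use the latter idea in reverse. We construct explicit 1PN models which imitate the 2PN one, and we bound their difference from it at all times, short-period terms included. No analysis of the data can do better than the optimal test between the 2PN model and one of its imitations. Thus, we obtain limits on the measurability of the 2PN precession which hold for any estimator and require no simulation. For centimetre-level tracking, the answer to the question of \cite{Io23} turns out to be negative.

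The plan is the following. Section~\ref{s2} gives the orbital difference between the two kinds of model for an arbitrary ellipse. In Section~\ref{s3}, it is applied to the Earth--Mercury range and to the other planets. The consequences for the measurability are drawn in Section~\ref{s4}. Section~\ref{s5} contains the summary and the conclusions.

\section{The post-fit 2PN signature of an orbit}\label{s2}
Consider a test particle orbiting a primary of mass $M$, equatorial radius $R$, quadrupole $J_2$ and angular momentum $S\,\uv{k}$. Let $G$ be the constant of gravitation, $\mu\doteq GM$ and $m\doteq\mu/c^2$. In harmonic coordinates, the PN accelerations of the monopole are \cite{Io20,Io21}
\begin{equation}\label{acc}
\vv{A}^\mathrm{1PN}=\frac{m}{r^2}\left[\left(\frac{4\mu}{r}-v^2\right)\uv{r}+4v_r\vv{v}\right],\qquad
\vv{A}^\mathrm{2PN}=\frac{m^2}{r^3}\left[\left(2v_r^2-\frac{9\mu}{r}\right)\uv{r}-2v_r\vv{v}\right],
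\end{equation}
where $v_r\doteq\vv{v}\cdot\uv{r}$. We compare two models. The \textit{full} model includes both accelerations. A \textit{reduced} model omits $\vv{A}^\mathrm{2PN}$, as the ephemerides do, but has its own initial conditions and the parameters $J_2+\delta J_2$, $S+\delta S$, $\mu+\delta\mu$ and $\beta=1+\delta\beta$. These shifts add the acceleration \cite{PW,INPOP}
\begin{align}
\delta\vv{A}={}&-\frac{3\mu R^2\,\delta J_2}{2r^4}\left\{\left[1-5(\uv{k}\cdot\uv{r})^2\right]\uv{r}+2(\uv{k}\cdot\uv{r})\,\uv{k}\right\}\nonumber\\
&+\frac{2G\,\delta S}{c^2r^3}\left[3(\uv{k}\cdot\uv{r})\,\uv{r}\times\vv{v}+\vv{v}\times\uv{k}\right]
+\frac{2\mu m\,\delta\beta}{r^3}\,\uv{r}-\frac{\delta\mu}{r^2}\,\uv{r}.\label{dA}
\end{align}
All the shifts, including those of the initial conditions, will be of order $c^{-4}$ in their effects. To this order, the difference $\Delta\vv{r}\doteq\vv{r}_\mathrm{full}-\vv{r}_\mathrm{red}$ obeys the equations of motion linearized about a Keplerian ellipse, forced by $\vv{A}^\mathrm{2PN}-\delta\vv{A}$. All the results of this paper refer to this first-order approximation.

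The two models share $\vv{A}^\mathrm{1PN}$. Hence, the \textit{indirect} 2PN precessions occur in both, with the same $f_0$, and drop out of $\Delta\vv{r}$. This confirms a possibility raised in \cite{Io23}: only the \textit{direct} part is missing from the ephemerides.

Let $a$, $e$, $n$, $I$, $\Omega$, $\omega$ be the semimajor axis, eccentricity, mean motion, inclination, node and argument of pericentre of the ellipse, referred to the primary's equator. Let $f$, $E$, $\MM$ be the true, eccentric and mean anomalies, and put
\begin{gather}
\eta\doteq\sqrt{1-e^2},\qquad p\doteq a\eta^2,\qquad w\doteq1+e\cos f,\qquad u\doteq\omega+f,\qquad\phi\doteq f-\MM,\nonumber\\
s_I\doteq\sin I,\qquad c_I\doteq\cos I,\qquad\chi\doteq\frac{3c_I^2-1}{4},\qquad\varepsilon\doteq\frac{m^2}{p^2},\qquad\ell\doteq\frac{m^2}{p}.
\end{gather}
We measure the shifts by the dimensionless numbers
\begin{equation}\label{inputs}
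Q\doteq\frac{R^2}{m^2}\,\delta J_2,\qquad L\doteq\frac{2\,\delta S}{Mm}\sqrt{\frac{p}{\mu}},\qquad B\doteq\frac{p}{m}\,\delta\beta,\qquad Z\doteq\frac{\delta\mu}{3\mu\varepsilon},
\end{equation}
and define
\begin{align}
\kappa&\doteq\frac{28-e^2}{4}-3Q\chi+2Lc_I+B,&\lambda&\doteq\frac32Qc_I-L,\label{kl}\\
b&\doteq-2+Q\chi-Lc_I,&g&\doteq5-2Q\chi+Lc_I,\\
q&\doteq\frac{(1+2\kappa)\,\eta}{3}-\frac{Z}{\eta^2},&D&\doteq b+q.\label{qD}
\end{align}

\textit{For any shifts and any epoch $t_0$, the initial conditions of the reduced model can be chosen so that}
\begin{equation}\label{main}
\Delta\vv{r}(t)=\ell\left[\vv{U}(f)+n\,(t-t_0)\,\vv{V}(f)\right].
\end{equation}
The vectors $\vv{U}$ and $\vv{V}$ are periodic. Their components along the radial, transverse and normal directions $\uv{r}$, $\uv{t}$, $\uv{h}$ are
\begin{align}
\vv{V}&=-\left(\kappa e\sin f,\ \ \kappa e\,\frac{1+w}{w}\cos f,\ \ \frac{\lambda s_I\cos u}{w}\right),\label{V}\\
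U_r&=D-qe\cos E+\frac{e}{2}\,\phi\sin f-\frac{Qs_I^2}{4}\cos2u,\label{Ur}\\
U_t&=\left(g+\frac e4\cos f\right)\frac{e\sin E}{\eta}+\left(\frac w2+\frac{\kappa}{w}\right)\phi-\frac{Qs_I^2}{8w}\left[\sin2u+4e\sin(2u-f)\right],\\
U_h&=\frac{s_I}{w}\left\{-\lambda\,\phi\cos u+\frac e2\left[(L-Qc_I)\sin(u+f)+(3Qc_I-L)\sin\omega\right]\right\}.\label{Uh}
\end{align}
The corresponding differences of the secular rates are
\begin{equation}\label{rates}
\Delta\dot\omega+c_I\,\Delta\dot\Omega=n\varepsilon\kappa,\qquad\Delta\dot\Omega=n\varepsilon\lambda .
\end{equation}
With no shifts, \eq{rates} gives back the direct precession $n\varepsilon(28-e^2)/4$ of \cite{Io20}.

To derive \eq{main}, write $\Delta\vv{r}=\varepsilon r\,(x\,\uv{r}+y\,\uv{t}+z\,\uv{h})$ and denote $\mathrm{d}/\mathrm{d}f$ by a prime. For a forcing acceleration $\vv{A}$, the linearized equations take the Tschauner--Hempel form \cite{TH}
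\begin{equation}\label{THeq}
x''-2y'-\frac{3x}{w}=P_r,\qquad y''+2x'=P_t,\qquad z''+z=P_h,\qquad\vv{P}\doteq\frac{r^3\vv{A}}{\varepsilon\mu p}.
\end{equation}
With $K\doteq y'+2x$ and $\DD x\doteq x''+(4-3/w)\,x$, the first two become
\begin{equation}\label{KD}
K'=P_t,\qquad\DD x=P_r+2K.
\end{equation}
From $w'=-e\sin f$, $e^2\sin^2f=2w-w^2-\eta^2$ and $\MM'=\eta^3/w^2$ one finds
\begin{gather}
\DD1=4-3/w,\qquad\DD w=3w-2,\qquad\DD(ew\sin f)=0,\nonumber\\
\DD(ewf\sin f)=2\,(2w^2-3w+\eta^2),\qquad\DD(ew\MM\sin f)=2\eta^3(1-1/w).\label{ids}
\end{gather}
On the ellipse, $\vv{v}=\sqrt{\mu/p}\,(e\sin f,\,w,\,0)$ and $\uv{k}=(s_I\sin u,\,s_I\cos u,\,c_I)$. We now give a particular solution for each forcing term, together with its $K$, so that it can be checked by substitution.

For $\vv{A}^\mathrm{2PN}$ one has $\vv{P}=(-9w,\,-2ew\sin f,\,0)$. A solution is $z=0$ and
\begin{align}
x&=\frac12\,ew\phi\sin f+\frac{\eta^3}{3}-2w,\nonumber\\
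y&=\frac{28-e^2}{4}\,f+\frac12\,w^2\phi+5e\sin f+\frac{e^2}{8}\sin2f,\label{sol2}\\
K&=w^2+2+\frac{\eta^2}{2}+\frac{\eta^3}{6}.\nonumber
\end{align}
Indeed, $K'=-2ew\sin f$, while \eq{ids} yields $\DD x=2w^2-9w+4+\eta^2+\eta^3/3=-9w+2K$.

For the quadrupole, per unit $Q$, one has $\vv{P}=-\tfrac32w\,(1-3s_I^2\sin^2u,\ s_I^2\sin2u,\ 2s_Ic_I\sin u)$. The classical solution \cite{Kozai} can be written as
\begin{align}
x&=-\chi w+\frac{s_I^2}{4}\,w\cos2u,\nonumber\\
y&=\chi\,(3f+2e\sin f)+\frac{s_I^2}{8}\left[\sin2u+4e\sin(2u-f)\right],\nonumber\\
z&=\frac{s_Ic_I}{2}\left[3f\cos u+e\sin(u+f)-3e\sin\omega\right],\label{solJ}\\
K&=\chi+\frac{s_I^2}{4}\left[3\cos2u+3e\cos(2u-f)+e\cos(2u+f)\right].\nonumber
\end{align}
For the Lense--Thirring term \cite{LT}, per unit $L$, one has $\vv{P}=(c_Iw,\ -c_Ie\sin f,\ 2s_Iw\sin u+s_Ie\sin f\cos u)$ and
\begin{gather}
x=c_Iw,\qquad y=-c_I\,(2f+e\sin f),\qquad K=c_I\,(w-1),\nonumber\\
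z=-\frac{s_I}{2}\left[2f\cos u+e\sin(u+f)-e\sin\omega\right].\label{solS}
\end{gather}
Per unit $B$, one has $\vv{P}=(2,0,0)$ and $(x,y,z)=(0,-f,0)$. Per unit $Z$, one has $\vv{P}=(-3/w,0,0)$ and $(x,y,z)=(1,0,0)$.

Subtract the last four solutions, multiplied by $Q$, $L$, $B$, $Z$, from that of \eq{sol2}. The only unbounded terms left are $\kappa f$ in $y$ and $-\lambda s_If\cos u$ in $z$, whence \eq{rates}. A change of the initial conditions adds a solution of the homogeneous equations. Four such solutions are
\begin{equation}
X_1=(0,1,0),\quad X_2=(0,0,\cos u),\quad X_3=(ew\sin f,\,w^2,\,0),\quad X_4=\MM X_3-\left(\tfrac23\eta^3,0,0\right).
\end{equation}
They represent two rotations, a time translation and a change of the semimajor axis. With $\MM_0\doteq\MM(t_0)$, we add
\begin{equation}
-\kappa X_4+\kappa\MM_0\,(X_3-X_1)+\lambda s_I\MM_0X_2 .
\end{equation}
Finally, we put $f=\MM+\phi$ in the unbounded terms and multiply by $\varepsilon r=\ell/w$. Since $1/w=(1-e\cos E)/\eta^2$ and $\sin f/w=\sin E/\eta$, \eqs{main}{Uh} follow.

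The secular term of \eq{main} can always be removed without leaving general relativity. Put $\delta\beta=0$. Then $\lambda=0$ requires $L=\tfrac32Qc_I$, and this gives $\kappa=(28-e^2)/4+\tfrac34Q\,(1+c_I^2)$. The coefficient of $Q$ never vanishes. Thus, \textit{for every eccentricity and inclination, the shifts}
\begin{equation}\label{deg}
\delta J_2=-\frac{28-e^2}{3\,(1+c_I^2)}\,\frac{m^2}{R^2},\qquad
\delta S=-\frac{(28-e^2)\,c_I}{4\,(1+c_I^2)}\,Mm\sqrt{\frac{\mu}{p}}
\end{equation}
\textit{make $\vv{V}$ vanish identically}, and $\Delta\vv{r}$ stays of the order of $\ell$. The nodal precessions of the two shifts cancel each other, while their apsidal precessions add up to the 2PN one. For $es_I\neq0$ and $\delta\beta=0$, no other $\delta J_2$ and $\delta S$ have this property.

We also need a bound on $\vv{U}$. Let $\zeta\doteq e/(1+\eta)$. Kepler's equation and the identity $\tan[(f-E)/2]=\zeta\sin E/(1-\zeta\cos E)$ give $|\phi|\le e+2\arcsin\zeta$. This is at most $2.02\,e$ for $e\le0.21$. For such eccentricities, the triangle inequality applied to \eqs{Ur}{Uh} yields
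\begin{equation}\label{Ub}
|\vv{U}-D\,\uv{r}|\le\UU\doteq\sqrt{\UU_\parallel^2+\UU_\perp^2},
\end{equation}
with
\begin{align}
\UU_\parallel&\doteq e\max\left(|q|,\frac{|g|+e/4}{\eta}\right)+2.02\,e\left(\frac{1+e}{2}+\frac{|\kappa|}{1-e}\right)+\frac{|Q|s_I^2}{4}\,\frac{1+e}{1-e},\\
\UU_\perp&\doteq\frac{es_I}{1-e}\left(2.02\,|\lambda|+\frac{|L-Qc_I|+|3Qc_I-L|}{2}\right).
\end{align}
The three terms of $\UU_\parallel$ bound, in turn, the parts of $(U_r,U_t)$ which contain $E$, $\phi$ and $u$. With $j\doteq(2-e)/(1-e)$, which is the maximum of $(1+w)/w$, \eqs{main}{V} and \eq{Ub} give
\begin{equation}\label{pos}
|\Delta\vv{r}|\le R_0+R_1|t-t_0|,\qquad R_0\doteq\ell\,(|D|+\UU),\qquad R_1\doteq n\ell\sqrt{(\kappa ej)^2+\left(\frac{\lambda s_I}{1-e}\right)^2}.
\end{equation}

\section{The 2PN signature in the Earth--Mercury range}\label{s3}
For the Sun, we adopt $M=1.988\times10^{30}$ kg, $m=1476.625$ m and $R=6.957\times10^8$ m. The orbital elements are listed in Table~\ref{t3}. The labels M and E will denote Mercury and the Earth. For Mercury, $n\varepsilon=0.3815\,\uas$, so that the precession missing from the ephemerides is
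\begin{equation}\label{dir}
\dot\omega^\mathrm{2PN}_\mathrm{dir}=n\varepsilon\,\frac{28-e^2}{4}=2.67\,\uas,
\end{equation}
in line with \cite{Io20}. If no solar parameter is adjusted, \eq{V} makes Mercury drift by $1.5$ to $3.3$ mm per year, depending on $f$. This may look promising, since a thousand independent ranges accurate to 1 cm average down to about $0.3$ mm.

We consider three reduced models, each having $\kappa_\Me=0$. Model JS uses \eq{deg}, so that $\lambda_\Me=0$ too. Model J changes $J_2$ but not $S$. Model $\beta$ changes $\beta$ but neither $J_2$ nor $S$. In each of them, $\delta\mu$ is fixed by $D_\Me=0$. Table~\ref{t1} displays the shifts.

\textit{For each of the three models and at all times, the difference $\Delta\rho$ between the Earth--Mercury ranges of the full and of the reduced model satisfies}
\begin{equation}\label{range}
|\Delta\rho(t)-\rho_0|\le C_0+C_1|t-t_0|,
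\end{equation}
\textit{with the constants of Table~\ref{t1}.} The constant $\rho_0$ is absorbed by the range bias of the radio link, which we take to be a solve-for parameter.

\begin{table}[ht]
\centering\small
\begin{tabular}{lccccrrr}
\hline
Model&$\delta J_2$&$\delta S$&$\delta\beta$&$\delta\mu/\mu$&$\rho_0$&$C_0$&$C_1$\\
&$(10^{-11})$&$(10^{38}\,\mathrm{kg\,m^2\,s^{-1}})$&$(10^{-7})$&$(10^{-15})$&$(\um)$&$(\um)$&$(\um\,\mathrm{yr}^{-1})$\\
\hline
JS&$-2.10$&$-5.02$&0&$6.07$&$-264$&62&24\\
J&$2.11$&0&0&$1.34$&$-53$&25&135\\
$\beta$&0&0&$-1.86$&$-3.41$&$29$&62&24\\
\hline
\end{tabular}
\caption{The three reduced models and the constants of \eq{range}. $C_0$ and $C_1$ are rounded upwards.}\label{t1}
\end{table}

To prove \eq{range}, let $\uv{\rho}$ be the unit vector from Mercury to the Earth. Then\footnote{Both models use the same light-time formula, which may include its own 2PN terms \cite{Deng}. We are concerned with the orbital effect only.} $\Delta\rho=\uv{\rho}\cdot(\Delta\vv{r}_\Ea-\Delta\vv{r}_\Me)$. The ratio of the heliocentric distances obeys $r_\Me/r_\Ea\le\alpha\doteq0.4747$. The sine of the elongation of Mercury is therefore at most $\alpha$, so that
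\begin{equation}\label{geo1}
0.88\le\uv{\rho}\cdot\uv{r}_\Ea\le1,\qquad|\uv{\rho}\cdot\uv{t}_\Ea|\le\alpha .
\end{equation}
The sine of the mutual inclination of the two orbits is below $0.122$, and $\rho\ge r_\Ea-r_\Me$. Hence
\begin{equation}\label{geo2}
|\uv{\rho}\cdot\uv{h}_\Ea|=\frac{|\vv{r}_\Me\cdot\uv{h}_\Ea|}{\rho}\le\frac{0.122\,\alpha}{1-\alpha}<0.111,\qquad
|\uv{\rho}\cdot\uv{h}_\Me|=\frac{|\vv{r}_\Ea\cdot\uv{h}_\Me|}{\rho}\le\frac{0.122}{1-\alpha}<0.233 .
\end{equation}
By \eq{geo1}, the term $\ell_\Ea D_\Ea\uv{r}_\Ea$ contributes $\rho_0\doteq0.94\,\ell_\Ea D_\Ea$ to the range, to within $0.06\,\ell_\Ea|D_\Ea|$. By \eq{geo1} and the Cauchy--Schwarz inequality, the in-plane part of $\vv{V}_\Ea$ has a projection on $\uv{\rho}$ not larger than
\begin{equation}
|\kappa_\Ea|\,e_\Ea\sqrt{1+(j_\Ea^2-1)\,\alpha^2}\le1.301\,|\kappa_\Ea|\,e_\Ea .
\end{equation}
The in-plane part of $\vv{V}_\Me$ vanishes, and so does $D_\Me$. Using \eq{Ub} and \eq{geo2} for the remaining terms, we obtain \eq{range} with
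\begin{align}
C_0&=\ell_\Me\,\UU_\Me+\ell_\Ea\left(\UU_\Ea+0.06\,|D_\Ea|\right),\\
C_1&=0.233\left[\frac{n\ell\,|\lambda|s_I}{1-e}\right]_\Me+\left[n\ell\left(1.301\,|\kappa|\,e+0.111\,\frac{|\lambda|s_I}{1-e}\right)\right]_\Ea .
\end{align}
The coefficients follow from \eqs{inputs}{qD}, where $Q$ is common to all the planets while $L\propto p^{1/2}$, $B\propto p$ and $Z\propto p^2$. They are collected in Table~\ref{t2}. They give $C_0=61.0,\ 24.6,\ 60.8\,\um$ and $C_1=23.7,\ 133.8,\ 23.6\,\um\,\mathrm{yr}^{-1}$ for the three models, which completes the proof.

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{llrrrrrrrrrr}
\hline
Model&&$Q$&$L$&$B$&$Z$&$\kappa$&$\lambda$&$g$&$q$&$D$&$\UU$\\
\hline
JS&M&$-4.668$&$-6.989$&0&$2.856$&0&0&$2.666$&$-2.656$&0&$0.831$\\
&E&$-4.668$&$-11.478$&0&$20.77$&$-8.937$&$4.532$&$-1.830$&$-26.40$&$-19.29$&$0.785$\\
J&M&$4.684$&0&0&$0.628$&0&$7.014$&$0.340$&$-0.330$&0&$0.494$\\
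&E&$4.684$&0&0&$4.569$&$0.142$&$6.970$&$0.428$&$-4.142$&$-3.856$&$0.121$\\
$\beta$&M&0&0&$-6.989$&$-1.603$&0&0&5&2&0&$1.312$\\
&E&0&0&$-18.848$&$-11.66$&$-11.848$&0&5&$4.096$&$2.096$&$0.508$\\
\hline
\end{tabular}
\caption{Dimensionless coefficients for Mercury and the Earth.}\label{t2}
\end{table}

The shifts which hide the 2PN acceleration of Mercury do little harm elsewhere. Table~\ref{t3} gives the constants of \eq{pos} for all the planets in model JS. The epoch $t_0$ can be chosen separately for each of them, since each has its own initial conditions. It turns out that \textit{no planet departs from its 2PN trajectory by more than 1 cm within a century of its epoch}.

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{lrrrrrrrrrrr}
\hline
&$a$ (au)&$e$&$I$ (deg)&$\ell$&$n\ell$&$\kappa$&$\lambda$&$D$&$\UU$&$R_0$&$R_1$\\
\hline
Mercury&0.38710&0.20564&3.38&39.31&102.6&0&0&0&0.831&0.033&0\\
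Venus&0.72334&0.00678&3.86&20.15&20.58&$-5.527$&2.777&$-8.80$&0.185&0.19&4.2\\
Earth&1.00000&0.01671&7.25&14.58&9.160&$-8.937$&4.532&$-19.29$&0.785&0.30&6.1\\
Mars&1.52371&0.09339&5.65&9.650&3.224&$-14.18$&7.140&$-47.16$&8.38&0.54&9.4\\
Jupiter&5.2029&0.04839&6.09&2.808&0.149&$-38.13$&19.19&$-564$&32.4&1.7&0.7\\
Saturn&9.5367&0.05386&5.51&1.533&0.033&$-56.6$&28.43&$-1891$&110&3.1&0.3\\
Uranus&19.189&0.04726&6.48&0.761&0.0057&$-85.9$&43.3&$-7645$&372&6.2&0.1\\
Neptune&30.070&0.00859&6.43&0.485&0.0018&$-111.2$&56.0&$-18800$&164&9.3&0.1\\
\hline
\end{tabular}
\caption{Mean J2000 elements, with $I$ referred to the Sun's equator, and the coefficients of model JS. The units are $\um$ for $\ell$, mm for $R_0$, and mm\,cty$^{-1}$ for $n\ell$ and $R_1$. The last two columns are rounded upwards.}\label{t3}
\end{table}

The imitation cannot be perfect for Mercury and the Earth at once. Since $L_\Ea=1.642\,L_\Me$, while the two values of $c_I$ differ by less than $1\%$, the conditions $\lambda_\Me=\lambda_\Ea=0$ force $Q=L=0$. Then $\kappa_\Me=\kappa_\Ea=0$ would require $(28-e^2)/p$ to be the same for both planets, which it is not. Thus, some secular difference always survives, and the question is a quantitative one.

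As in \cite{Io23}, the reference orbits are fixed ellipses. The real ones turn by up to about $10^{-2}$ rad per century, and the planetary masses are below $10^{-3}M$. We expect relative corrections of such sizes to the figures above, but we have not bounded them rigorously.

\section{The measurability of the 2PN precession of Mercury}\label{s4}
Let $\vv{A}^\mathrm{2PN}$ be multiplied by a solve-for parameter $\xi$, as proposed in \cite{Io23}. Measuring the 2PN precession means telling $\xi=1$ from $\xi=0$. Assume that the errors of the data are Gaussian, with covariance matrix $\mathsf{C}$. Let $\vv{\Delta}$ collect the differences between the values predicted by the full model and by any one reduced model, and put
\begin{equation}
d^2\doteq\vv{\Delta}^{\!\top}\mathsf{C}^{-1}\vv{\Delta}.
\end{equation}
Then, the standard deviation $\sigma_\xi$ of any unbiased estimator of $\xi$ and the probability $\mathcal{P}$ of a detection at $k$ sigma obey
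\begin{equation}\label{stat}
\sigma_\xi\ge\frac1d,\qquad\mathcal{P}\le\Phi(d-k),
\end{equation}
where $\Phi$ is the standard normal distribution function. By a detection at $k$ sigma we mean the rejection of $\xi=0$ by any test whose false-alarm probability is at most $\Phi(-k)$, whatever the values of the other parameters.

Both inequalities come from standard statistics \cite{Stat}. Multiply all the shifts of the reduced model, those of the initial conditions and of the bias included, by $1-\xi$, and add $\xi\vv{A}^\mathrm{2PN}$. By linearity, the predictions of this family of models differ from those of the full one by $-(1-\xi)\vv{\Delta}$. Its Fisher information for $\xi$ is $d^2$, and the Cram\'er--Rao inequality gives the first bound. The logarithm of the likelihood ratio of $\xi=1$ to $\xi=0$ is normal, with variance $d^2$ and mean $\pm d^2/2$ under the two hypotheses. The Neyman--Pearson lemma then gives the second bound. Thus, $d$ is an upper limit on the expected significance. Solving for further parameters, such as asteroid masses, cannot raise it.

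External determinations of the solar parameters count as data. Helioseismology gives $S=(190.0\pm1.5)\times10^{39}\,\mathrm{kg\,m^2\,s^{-1}}$ \cite{Pijpers}. For $J_2$, we adopt the error $\sigma_{J_2}=7\times10^{-10}$ of \cite{Antia}, as compiled in \cite[Table~2]{INPOP}. We treat the two as independent.\footnote{The adopted error in $S$ is probably optimistic. According to \cite{INPOP}, different hypotheses on the rotation of the solar core change $S$ by up to about $5\%$.} Their contribution to $d^2$ is
\begin{equation}
d_\odot^2\doteq\left(\frac{\delta J_2}{\sigma_{J_2}}\right)^2+\left(\frac{\delta S}{\sigma_S}\right)^2,
\end{equation}
which is below $0.114$ for model JS and below $0.001$ for model J.

A first conclusion does not depend on the tracking accuracy. Suppose that the secular rates of the perihelion and of the node of Mercury were known \textit{exactly}, and were the only planetary data. By \eq{deg}, they would only confine $(\xi,J_2,S)$ to a straight line. The position along it would have to come from helioseismology, with
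\begin{equation}\label{floor}
\sigma_\xi=1/d_\odot=3.0 .
\end{equation}
Hence, a comparison of the 2PN precession with the error in the perihelion rate of Mercury, however small the latter may become, does not establish its measurability.

Consider now the ranges themselves. Take $N$ Earth--Mercury ranges whose covariance matrix has no eigenvalue below $\sigma^2$. Their epochs are arbitrary, with mean $t_0$ and root-mean-square spread $\tau$. From \eq{range} and Minkowski's inequality,
\begin{equation}\label{dbound}
d^2\le\frac{N}{\sigma^2}\left(C_0+C_1\tau\right)^2+d_\odot^2 .
\end{equation}
For BepiColombo we follow \cite[Section~2.5]{INPOP}, and assume daily ranges with $\sigma=1$ cm for $2.5$ years. Then $N=913$ and $\tau\le0.722$ yr. The first term of \eq{dbound} is below $0.058$ for models JS and $\beta$, and below $0.138$ for model J. The last of these yields
\begin{equation}\label{BC}
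d\le0.38,\qquad\sigma_\xi\ge2.6,
\end{equation}
even if $\beta$, $\gamma$ and $S$ are known exactly. If the same tracking went on for thirty years, one would have $N=10958$ and $\tau\le8.67$ yr. Model JS would still give $d\le2.9$.

The other planets do not change the conclusion. Let us add to the 2.5 years of BepiColombo all the ranges used for the INPOP20a ephemerides, with the numbers, dates and a priori errors of \cite[Table~1]{INPOP}, taken to be independent. We use model JS and $|\Delta\rho|\le|\Delta\vv{r}_\Ea|+|\Delta\vv{r}_\mathrm{planet}|$. For Mercury and the Earth, $t_0$ is the middle of the BepiColombo campaign, which we place no later than 2029. For the other planets, we choose $t_0=2008.3$.

Most of the weight lies in four data sets, all taken between 1999.3 and 2017.4. They are the 30669 ranges of Mars Express (2 m), the 2459 of Mars Global Surveyor (2 m), the 20985 of Mars Reconnaissance Orbiter and Mars Odyssey (1.2 m), and the 24783 of Venus Express (7 m). For them, $\sum\sigma^{-2}<2.34\times10^4\,\mathrm{m}^{-2}$, while Table~\ref{t3} gives
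\begin{equation}
|\Delta\rho|\le(0.54+0.091\times9.4+0.30+0.30\times6.1)\ \mathrm{mm}<3.6\ \mathrm{mm}.
\end{equation}
They add less than $0.304$ to $d^2$. All the remaining ranges, which go back to 1965, have $\sum\sigma^{-2}<71\,\mathrm{m}^{-2}$ and $|\Delta\rho|<15$ mm. They add less than $0.016$. Altogether,\footnote{With one BepiColombo range every eight hours instead of one per day, the bound becomes $d\le0.79$.} $d^2\le0.058+0.114+0.304+0.016$, so that
\begin{equation}\label{all}
d\le0.71,\qquad\sigma_\xi\ge1.4 .
\end{equation}
By \eq{stat}, the probability of a $3\sigma$ detection is below $1.2\%$.

These limits depend on the assumed error level. The quantity $\sigma$ refers to the range of the centre of mass of Mercury, and so includes the errors of the spacecraft's orbit and of the calibrations. Angular, Doppler and lunar data are not counted separately.\footnote{The angular differences between the models are below $10^{-12}$ rad. The difference in the Earth--Mercury range-rate is of the order of $n_\Me C_0\lesssim10^{-10}\,\mathrm{m\,s^{-1}}$, against a Doppler noise of a few $\um\,\mathrm{s}^{-1}$ \cite{Iess}.} Eq.~(\ref{dbound}) also shows what would have to improve for a 2.5-year Mercury campaign to reach $d=3$. With the present helioseismic errors, model JS requires $\sigma/\sqrt N<27\,\um$, i.e., independent daily errors below about $0.8$ mm. With $\sigma=1$ cm, model J requires an external determination of $J_2$ to better than $7.1\times10^{-12}$, a hundred times beyond the present one. These conditions are necessary; we do not claim that they suffice.

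A test free of $J_2$ and $S$ must involve a second orbit. If both parameters are determined from the two secular rates of Mercury with a 1PN model, they take the values of model JS. By \eq{rates} and Table~\ref{t3}, the perihelia of the Earth and of Mars are then left with the anomalous rates
\begin{equation}\label{second}
(n\varepsilon\kappa)_\mathrm{Earth}=-0.113\,\uas,\qquad(n\varepsilon\kappa)_\mathrm{Mars}=-0.042\,\uas .
\end{equation}
The formal errors inferred in \cite[Table~1]{Io19} are $33$ and $3\,\uas$, about $290$ and $70$ times larger, respectively.

Finally, it was suggested in \cite{Io23} that estimates of the PPN parameters at the $10^{-7}$ level would be sensitive to the 2PN terms. Model $\beta$ makes this precise. Omitting $\vv{A}^\mathrm{2PN}$ has nearly the same effect on the Earth--Mercury range as $\beta-1=-1.86\times10^{-7}$, and the BepiColombo campaign considered above separates the two by at most $0.25\sigma$.\footnote{Here, $\beta$ is varied only in the Sun's monopole field. If the Nordtvedt parameter is tied to it, further signals arise. Eqs.~(\ref{floor}), (\ref{BC}) and (\ref{all}) do not use model $\beta$.} The 2PN acceleration should, thus, be modelled whenever $\beta$ is sought to $10^{-7}$, or $J_2$ to $10^{-11}$, in order to avoid a bias.

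\section{Summary and conclusions}\label{s5}
The ephemerides already contain the indirect 2PN precessions, and with them the whole dependence on the true anomaly at epoch. For Mercury they omit only the direct rate of $2.67\,\uas$. We obtained the orbital difference between the 2PN dynamics and a 1PN model with readjusted parameters (\eq{main}), to first order in the perturbations and for any eccentricity and inclination. Its secular part can be cancelled, for any one orbit, by the shifts of $J_2$ and $S$ of \eq{deg}.

In the case of Mercury, these shifts are $-2.1\times10^{-11}$ in $J_2$ and $-0.26\%$ in $S$. They turn a drift of $1.5$ to $3.3$ mm per year into a range signal of at most $62\,\um$ plus $24\,\um$ per year (\eq{range}), and they keep all the planets within 1 cm of their 2PN trajectories for a century. As a consequence, 2.5 years of daily centimetre-level ranging to Mercury leave the amplitude of the 2PN term uncertain by at least $260\%$ (\eq{BC}). The lower limit is still $140\%$ when the ranging record of INPOP20a is added (\eq{all}). Under the stated assumptions on the errors, no method of analysis can do better. A measurement calls for sub-millimetre daily ranges, for a far better external knowledge of the Sun, or for the secular rates of a second orbit at the level of \eq{second}.

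\begin{thebibliography}{99}
\small
\bibitem{PW} E. Poisson and C. M. Will, \textit{Gravity: Newtonian, Post-Newtonian, Relativistic}, Cambridge University Press (2014).
\bibitem{DS} T. Damour and G. Sch\"afer, Nuovo Cimento B \textbf{101}, 127 (1988).
\bibitem{TW} A. Tucker and C. M. Will, Class. Quantum Grav. \textbf{36}, 115001 (2019), arXiv:1809.05163.
\bibitem{Kop} S. M. Kopeikin, Eur. Phys. J. Plus \textbf{135}, 466 (2020), arXiv:2005.06027.
\bibitem{Io20} L. Iorio, Universe \textbf{6}, 53 (2020), arXiv:2002.10364.
\bibitem{Io21} L. Iorio, Universe \textbf{7}, 443 (2021), arXiv:2107.07126.
\bibitem{Io23} L. Iorio, \textit{Might the 2PN perihelion precession of Mercury become measurable in the next future?}, arXiv:2212.07323.
\bibitem{Io19} L. Iorio, Astron. J. \textbf{157}, 220 (2019), arXiv:1810.13415.
\bibitem{Iess} L. Iess et al., Space Sci. Rev. \textbf{217}, 21 (2021).
\bibitem{HYN} H. Huang, J. Yang and W.-T. Ni, arXiv:2608.20193 (2026).
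\bibitem{Analytic} \textit{Fully analytic 2PN metric and equations of motion for point-mass $N$-body systems in harmonic coordinates}, arXiv:2612.16234 (2026).
\bibitem{Will} C. M. Will, Phys. Rev. Lett. \textbf{120}, 191101 (2018), arXiv:1802.05304.
\bibitem{Cross} \textit{Higher-order effects in the dynamics of hierarchical triple systems. IV. Quadrupole-post-Newtonian cross terms}, arXiv:2612.26925 (2026).
\bibitem{Hees} A. Hees et al., Class. Quantum Grav. \textbf{29}, 235027 (2012).
\bibitem{Milani} A. Milani, D. Vokrouhlick\'y, D. Villani, C. Bonanno and A. Rossi, Phys. Rev. D \textbf{66}, 082001 (2002).
\bibitem{INPOP} A. Fienga, L. Bigot, D. Mary, P. Deram, A. Di Ruscio, L. Bernus, M. Gastineau and J. Laskar, \textit{Evolution of INPOP planetary ephemerides and Bepi-Colombo simulations}, arXiv:2111.04499.
\bibitem{Ciu} I. Ciufolini, Nuovo Cimento A \textbf{109}, 1709 (1996).
\bibitem{Io05} L. Iorio, Astron. Astrophys. \textbf{433}, 385 (2005), arXiv:gr-qc/0406041.
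\bibitem{TH} J. Tschauner and P. Hempel, Astronautica Acta \textbf{11}, 104 (1965).
\bibitem{Kozai} Y. Kozai, Astron. J. \textbf{64}, 367 (1959).
\bibitem{LT} J. Lense and H. Thirring, Phys. Z. \textbf{19}, 156 (1918).
\bibitem{Deng} X.-M. Deng, Int. J. Mod. Phys. D \textbf{24}, 1550056 (2015), arXiv:1504.04084.
\bibitem{Stat} G. Casella and R. L. Berger, \textit{Statistical Inference}, 2nd ed., Duxbury (2002).
\bibitem{Pijpers} F. P. Pijpers, Mon. Not. R. Astron. Soc. \textbf{297}, L76 (1998), arXiv:astro-ph/9804258.
\bibitem{Antia} H. M. Antia, S. M. Chitre and D. O. Gough, Astron. Astrophys. \textbf{477}, 657 (2008), arXiv:0711.0799.
\end{thebibliography}

\end{document}
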